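\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\cal A}} \def\B{{\cal B}} \def\C{{\cal C}} \def\D{{\cal D}}
\def\F{{\cal F}} \def\H{{\cal H}} \def\N{{\cal N}}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\Co{{\mathbb C}}
\def\Hom{{\mathrm{Hom}}} \def\id{{\mathrm{id}}}
\def\Vir{{\mathrm{Vir}}} \def\Ad{{\mathrm{Ad}}\,}
\def\<{\langle} \def\>{\rangle}

\title{Free Products Of Solitons Of Lattice Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite index subnet of a completely rational conformal net determines a fusion category of solitons. We show that for lattices contained in a root lattice of type $A$, any finite collection of these categories can be placed in a single lattice net, and that in general position they generate their free product. In particular all Fuss-Catalan subfactors with parameters in the Jones series come from solitons which are invisible to the stress-energy tensor. These include non-amenable subfactors, which no DHR representation can produce. MSC: 81T40, 46L37, 17B69.
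\end{abstract}

\section{Introduction}

Let $\A_Q$ be the conformal net of a positive definite even lattice $Q$. Dong and Xu \cite{DX} construct solitons of $\A_Q$ from isometries of $Q$, and use them to classify the representations of the orbifolds $\A_Q^\Gamma$. Such a soliton acts as a symmetry on one side of its localization region and trivially on the other. On both sides it leaves the Virasoro subnet untouched, and we call solitons with this property {\em topological}. Every finite index subnet, whether or not it is an orbifold, gives a fusion category of topological solitons by $\alpha$-induction.

Behind these constructions is the question of V. Jones of which subfactors come from conformal field theory. The known answers mostly concern finite depth. They include the twisted doubles of finite groups \cite{EG}, and recently the Haagerup subfactor, through work of Riesen, Huang and Jiao (cf. \cite{DJX}). For infinite depth, DHR representations cannot suffice, since a sector with a unitary braiding is amenable \cite{LRo}. Solitons are not braided, so one may ask how far beyond amenability the topological solitons of a rational net can go. Compact Lie groups of automorphisms have free subgroups, and so give some of the integer index subfactors of Bisch and Haagerup \cite{BH}.

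Our main result, Th. \ref{main}, treats arbitrary finite index subnets. Suppose that $\B_j\subset\A_{L_j}$, $1\le j\le r$, have finite index, where the $L_j$ are primitive sublattices of the root lattice $A_{N-1}$. Their categories of solitons embed in that of $\A_Q$, $Q=A_{n-1}$, as soon as $n\geq N+2$. We prove that after conjugation by generic elements of $SU(n-1)$ they generate their free product. It follows that the free product of any finite family of the categories $SU(m)_k$ consists of topological solitons of a lattice net (Cor. \ref{wzw}). The same holds for the Fuss-Catalan subfactors of Bisch and Jones \cite{BJ} with parameters in the Jones series (Cor. \ref{FC}). For instance the $A_7$ lattice net has a non-amenable irreducible topological soliton of index $3+\sqrt5$.

This is a partial answer to Jones' question. The central case, the realization of an arbitrary unitary fusion category, is not solved here. Our method also does not cover lattices such as $E_8$.

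The closest earlier result is that of Vaes \cite{Va}, by which two countable systems of bimodules over the hyperfinite II$_1$ factor become free after conjugation by a generic automorphism of the factor. A generic automorphism of a local algebra destroys the conformal structure, and we have only a finite dimensional group at our disposal. The difficulty is that freeness asks whether a long product of solitons {\em contains} the vacuum, and this is not visible on any one energy level.

We get around this in three steps. First, we attach to a soliton an operator on the vacuum space, its {\em symbol}. For a single subnet this is a version of Bischoff's hypergroup action \cite{Bi2}. The point here is that the symbol is an invariant of the sector even for products of solitons coming from different subnets (Prop. \ref{invariant}). Second, a shortest relation between two systems of sectors is always an {\em equivalence} between two irreducible words (Lemma \ref{shortest}). For the systems $A_3$ and $A_4$ this idea goes back to Bisch and Haagerup (cf. \cite{IMP}, \cite{Liu}). A failure of freeness therefore gives a polynomial identity among symbols. Third, we find one finite dimensional space on which no nontrivial soliton acts as a scalar (Prop. \ref{nonscalar}), and rule out the identity there. The degeneration used for this is of the kind familiar from linear groups \cite{Ti}, \cite{To}.

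Section 2 collects the known results that we use. Symbols are introduced in \S3 and studied for lattice nets in \S4. The freeness theorem and its corollaries are proved in \S5.

\section{Preliminaries}

\subsection{Conformal nets and subnets}

We use the terminology of \S2 of \cite{DX}. Throughout, $\A$ is an irreducible, diffeomorphism covariant, completely rational net on a Hilbert space $\H$, with vacuum vector $\Omega$ and vacuum state $\omega$. In particular $\A$ is strongly additive. By a {\em finite index subnet} we mean a covariant subnet $\B\subset\A$ of finite index which contains the Virasoro subnet $\Vir_\A$. For such a subnet and any interval $K$ the following hold (cf. \cite{Lo}, \cite{LRe}).

\begin{itemize}
\item[(N1)] $\B$ is completely rational, and $\B(K)'\cap\A(K)=\Co$. Hence there is only one normal conditional expectation $E_K:\A(K)\to\B(K)$. It preserves $\omega$.
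\item[(N2)] The modular group of $(\A(K),\Omega)$ preserves $\B(K)$, and the modular conjugation maps $\B(K)$ onto $\B(K')$.
\item[(N3)] $\A(K)=\B(K)\vee\A(K_0)$ for every interval $K_0\subset K$.
\end{itemize}

We remove a point from $S^1$, identify the rest with $\R$, and fix the notation
$$I=(0,1),\qquad J=(1,\infty),\qquad M=\A((0,\infty)).$$
Strong additivity and Haag duality give
\begin{equation}\label{duality}
\A(I)'\cap M=\A(J).
\end{equation}

\subsection{Sectors and free systems}

All endomorphisms of $M$ below have finite index. We write $d_\rho$ for the statistical dimension, $\bar\rho$ for the conjugate, and $\<\rho,\sigma\>=\dim\Hom(\rho,\sigma)$. The standard left inverse $\Phi_\rho$ is a faithful normal unital completely positive map on $M$ which satisfies (cf. \cite{LRo})
\begin{gather*}
\Phi_\rho(\rho(a)x\rho(b))=a\Phi_\rho(x)b,\qquad \Phi_{\rho\sigma}=\Phi_\sigma\Phi_\rho,\\
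\Phi_{\Ad w\circ\rho}(x)=\Phi_\rho(w^*xw)\quad\hbox{for unitary } w\in M.
\end{gather*}

A {\em system} is a countable set of irreducible sectors which contains $\id$, and is closed under conjugation and under taking irreducible summands of products. Let $\C_1,\dots,\C_r$ be systems. A {\em letter of colour $j$} is a nontrivial element of $\C_j$, together with the label $j$. A {\em reduced word} is a nonempty sequence of letters in which neighbours have different colours. We use the same notation for a word and for the product of its letters.

\begin{definition}
The systems $\C_1,\dots,\C_r$ are {\em free} if no reduced word contains $\id$.
\end{definition}

\begin{lemma}\label{free}
If $\C_1,\dots,\C_r$ are free, the reduced words are irreducible and pairwise inequivalent, and together with $\id$ they form a system.
\end{lemma}

\begin{proof}
If two reduced words meet in letters of the same colour, decompose the product of these two letters. Nontrivial summands give reduced words. The summand $\id$ occurs only when the letters are conjugate, and then once; in that case we repeat with the shorter words. So a product of reduced words is a sum of reduced words and at most one empty word. For $\bar uv$ the empty word occurs exactly when $u$ and $v$ are the same word. By freeness $\<u,v\>=\<\id,\bar uv\>$ is $1$ in that case and $0$ otherwise.
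\end{proof}

The tensor category generated by free systems is called their free product (cf. \cite{BJ}, \cite{IMP}).

\subsection{Solitons from finite index subnets}

Let $\B\subset\A$ be a finite index subnet, and let $\theta$ be the representation of $\B$ on $\H$. Let $\lambda,\mu$ be DHR endomorphisms of $\B$ of finite index, localized in $I$. We need the following facts on $\alpha$-induction (cf. \cite{LRe}, \cite{X}, \cite{BE}, \cite{KLX}).

\begin{itemize}
\item[(A1)] $\lambda$ has extensions $\alpha^+_\lambda,\alpha^-_\lambda$ to the restriction of $\A$ to $\R$. They give normal endomorphisms of $\A(K)$ for every interval or half-line $K\supset I$. The extension $\alpha_\lambda^+$ is the identity on $\A((-\infty,0))$, and $\alpha^-_\lambda$ is the identity on $\A(J)$. The maps $\lambda\mapsto\alpha^\pm_\lambda$ preserve sums, products, conjugates and dimensions.
\item[(A2)] As endomorphisms of $M$,
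$$\Hom(\alpha^+_\lambda,\alpha^+_\mu)=\{t\in\A(I)\mid t\lambda(b)=\mu(b)t,\ \forall b\in\B(I)\},$$
and this space has dimension $\<\theta\lambda,\mu\>$.
\item[(A3)] Let $\lambda$ be irreducible. An irreducible sector contained in both $\alpha^+_\lambda$ and $\alpha^-_\lambda$ is the sector of a DHR representation of $\A$, and the restriction of this representation to $\B$ contains $\lambda$.
\end{itemize}

Statement (A3) combines the identification of the ambichiral sectors (cf. \cite{BE}, \cite{BKL}) with $\alpha\sigma$-reciprocity.

We denote by $\F(\B\subset\A)$ the finite system of irreducible subsectors of the $\alpha^+_\lambda$, and also the fusion category which it spans. By (A2) each of its elements has a representative
\begin{equation}\label{rep}
\rho=v^*\alpha^+_\lambda(\cdot)v,\qquad v\in\A(I)\cap\Hom(\rho,\alpha^+_\lambda)\ \hbox{an isometry},
\end{equation}
with $\lambda$ irreducible. We always use such representatives. Formula (\ref{rep}) defines a soliton of $\A$. It maps $\A(I)$ into itself, and it is the identity on $\A((-\infty,0))$ and on $\B(J)$.

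We call a soliton {\em topological} if it is the identity on $\A((-\infty,0))$ and on $\Vir_\A(J)$. The solitons (\ref{rep}) are topological. So are their conjugates by automorphisms of the net, which fix $\Vir_\A$ pointwise, and all products of these. By Haag duality and strong additivity, the intertwiners between such solitons are the intertwiners between their restrictions to $M$. We may therefore work with sectors of $M$.

\section{The symbol of a soliton}

\begin{definition}\label{symbol}
An endomorphism $\rho$ of $M$ has {\em symbol} $T_\rho\in B(\H)$ if $T_\rho$ commutes with the M\"obius group and
$$\Phi_\rho(x)\in\A(J),\qquad \Phi_\rho(x)\Omega=T_\rho^*x\Omega,\qquad\forall x\in\A(J).$$
\end{definition}

The symbol is unique by the Reeh-Schlieder theorem. If $\rho$ and $\sigma$ have symbols, then so does $\rho\sigma$, and
\begin{equation}\label{mult}
T_{\rho\sigma}=T_\rho T_\sigma .
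\end{equation}
An automorphism $g=\Ad W(g)$ of the net, with $W(g)\Omega=\Omega$, has symbol $W(g)$.

\begin{proposition}\label{exists}
Let $\rho$ be as in (\ref{rep}). Then $\rho$ has a symbol. It is a contraction which fixes $\Omega$ and commutes with $\B(K)$ for every interval $K$.
\end{proposition}

\begin{proof}
Let $x\in\A(J)$ and $a\in\A(I)$. Since $\rho(a)\in\A(I)$ commutes with $x$,
$$a\Phi_\rho(x)=\Phi_\rho(\rho(a)x)=\Phi_\rho(x\rho(a))=\Phi_\rho(x)a .$$
By (\ref{duality}), $\Phi_\rho$ restricts to a map $\varphi$ of $\A(J)$ into itself. This map is $\B(J)$-bimodular, because $\rho$ is the identity on $\B(J)$. Hence $E_J\varphi$ is a normal conditional expectation onto $\B(J)$. By (N1) it equals $E_J$, and so $\omega\varphi=\omega$. The Kadison-Schwarz inequality now shows that $Vx\Omega=\varphi(x)\Omega$ defines a contraction $V$ on $\H$. It fixes $\Omega$ and commutes with $\B(J)$.

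Let $\sigma_t$ and ${\cal J}$ be the modular group and conjugation of $(\A(J),\Omega)$. For $b\in\B(J)$ entire analytic, put $b'={\cal J}\sigma_{-i/2}(b^*){\cal J}$. Then $b'\Omega=b\Omega$, and by (N2) these elements $b'$ are weakly dense in $\B(J')$. For $x\in\A(J)$,
$$Vb'x\Omega=Vxb\Omega=\varphi(x)b\Omega=b'Vx\Omega .$$
So $V$ commutes with $\B(J)\vee\B(J')$. Since $\B$ is strongly additive, this algebra contains every $\B(K)$. It then contains the Virasoro subnet, and with it the unitaries of the M\"obius group. Thus $T_\rho=V^*$ is a symbol. It fixes $\Omega$ because a contraction and its adjoint have the same fixed vectors.
\end{proof}

In the next proposition $\rho$ and $\sigma$ need not come from a common subnet, and nothing is assumed about the localization of the unitary which relates them.

\begin{proposition}\label{invariant}
If $\rho$ and $\sigma$ have symbols and define the same sector of $M$, then $T_\rho=T_\sigma$.
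\end{proposition}

\begin{proof}
Write $\rho=\Ad w\circ\sigma$ with $w\in M$ unitary. Let $U_t$ implement the dilation $s\mapsto e^ts$ of $\R$, and write $y_t=U_tyU_t^*$ for any operator $y$. Dilations preserve $M$, $M'$ and $\Omega$. Fix $x\in\A(J)$. For $t\ge0$ we have $x_t\in\A((e^t,\infty))\subset\A(J)$.

We claim that $[x_t,w]\Omega\to0$ as $t\to\infty$. Let $\epsilon>0$. Choose $x'\in M'$ with $\|(x-x')\Omega\|<\epsilon$. By the Kaplansky density theorem there are $s>0$ and a contraction $w_0\in\A((0,s))$ such that
$$(\|x\|+\|x'\|)\,\|(w-w_0)\Omega\|<\epsilon .$$
If $e^t>s$, then $x_t$ commutes with $w_0$, and
\begin{align*}
\|[x_t,w]\Omega\|\le{}&\|x_t(w-w_0)\Omega\|+\|x'_t(w-w_0)\Omega\|\\
&+\|(w-w_0)(x_t-x_t')\Omega\|\ \le\ 3\epsilon .
\end{align*}
This proves the claim.

The elements $z(t)=w^*x_tw-x_t$ of $M$ are bounded in norm, and $z(t)\Omega\to0$. Since $\Omega$ is separating for $M$, they tend to $0$ $\sigma$-strongly. Therefore
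$$\|\Phi_\sigma(z(t))\Omega\|^2\le\omega\Phi_\sigma(z(t)^*z(t))\to0 .$$
On the other hand
$$\Phi_\sigma(z(t))\Omega=(\Phi_\rho(x_t)-\Phi_\sigma(x_t))\Omega=U_t(T_\rho^*-T_\sigma^*)x\Omega ,$$
whose norm does not depend on $t$. So $T_\rho^*x\Omega=T_\sigma^*x\Omega$ for all $x\in\A(J)$.
\end{proof}

\section{Conformal nets associated with lattices of type $A$}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$, and let
$$Q=A_{n-1}=\Big\{\beta\in\Z^n\ \Big|\ \sum_i\beta_i=0\Big\}.$$
We assume that $N\geq 2$ and $n\ge N+2$, and regard $A_{N-1}$ as the sublattice of $Q$ supported on the first $N$ coordinates.

By \S3 of \cite{DX}, the net of any positive definite even lattice $P$ is completely rational. Its irreducible representations are the spaces $\H_{\mu+P}$, $\mu\in P^*/P$, and the charges which occur in $\H_{\mu+P}$ are the elements of $\mu+P$. The net $\A_Q$ is also the level one loop group net of $SU(n)$, and the net of the strongly local vertex operator algebra $V_Q$ (cf. \cite{Bi1}, \cite{CKLW}). The weight one space of $V_Q$ is $\mathfrak{sl}_n$, and it generates $V_Q$. In particular the subgroup
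$$G=SU(n-1)\subset SU(n)$$
acts on $\A_Q$ by automorphisms. From now on $M=\A_Q((0,\infty))$.

\begin{definition}
Let $E\subset V_Q$ be the span of the root vectors $e^{\varepsilon_i-\varepsilon_n}$, $1\le i\le n-1$.
\end{definition}

The group $G$ acts on $E$ as $SU(E)$. Put
$$h=\varepsilon_1+\dots+\varepsilon_{n-1}-(n-1)\varepsilon_n\in Q .$$
The roots $\beta$ with $\<h,\beta\>=n$ are exactly the $\varepsilon_i-\varepsilon_n$. So $E$ is the subspace of $\H_Q$ on which $L_0=1$ and the zero mode of $h$ equals $n$.

Let $L$ be a nonzero primitive sublattice of $A_{N-1}$, so that $L=Q\cap\R L$. Let $L^\perp$ be its orthogonal complement in $Q$. Note that $L^\perp$ contains $h$ and $\varepsilon_{n-1}-\varepsilon_n$. If $\B\subset\A_L$ is a finite index subnet, then
$$\hat\B=\B\otimes\A_{L^\perp}\subset\A_L\otimes\A_{L^\perp}\subset\A_Q$$
is a finite index subnet of $\A_Q$. For a DHR endomorphism $\lambda$ of $\B$, we write $\hat\alpha^\pm_\lambda$ for the extensions of $\lambda\otimes\id$ to $\A_Q$.

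\begin{definition}
$\hat\F(\B)$ is the system of irreducible subsectors of the $\hat\alpha^+_\lambda$.
\end{definition}

\begin{lemma}\label{embed}
The fusion categories $\hat\F(\B)$ and $\F(\B\subset\A_L)$ are unitarily tensor equivalent.
\end{lemma}

\begin{proof}
Write $\beta=\beta'+\beta''$ for the decomposition along $\R L\oplus\R L^\perp$. Under $\A_L\otimes\A_{L^\perp}$ we have
$$\H_Q=\bigoplus_{\beta\in Q/(L\oplus L^\perp)}\H_{\beta'+L}\otimes\H_{\beta''+L^\perp}.$$
If $\beta''\in L^\perp$, then $\beta'\in Q\cap\R L=L$. So the vacuum representation of $\A_{L^\perp}$ occurs only in the summand $\H_L\otimes\H_{L^\perp}$. By (A2), the spaces $\Hom(\alpha^+_\lambda,\alpha^+_\mu)$ and $\Hom(\hat\alpha^+_\lambda,\hat\alpha^+_\mu)$ have the same dimension, and the first is contained in the second. Hence they are equal.

The endomorphisms $\hat\alpha^+_\lambda$ and $\alpha^+_\lambda$ agree on $\B$ and on $\A_L((-\infty,0))$. By (N3) they agree on $\A_L$. So the tensor product $s\otimes t=s\,\alpha^+_\lambda(t)$ of intertwiners is also the same on both sides. Passing to subobjects gives the equivalence.
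\end{proof}

\begin{proposition}\label{nonscalar}
Let $\rho\in\hat\F(\B)$. Then $T_\rho E\subset E$. If $T_\rho$ acts on $E$ as a scalar, then $\rho$ is the trivial sector.
\end{proposition}

\begin{proof}
By Prop. \ref{exists}, $T_\rho$ commutes with $L_0$ and with $\A_{L^\perp}$. The constant loops $e^{2\pi ith}$ are products of localized loops in the torus of $L^\perp$, so $T_\rho$ commutes with them. Hence it preserves $E$. Moreover $T_\rho$ is the identity on the subspace generated from $\Omega$ by $\A_{L^\perp}$, which contains the vector $e^{\varepsilon_{n-1}-\varepsilon_n}$ of $E$. Suppose that $T_\rho$ is a scalar on $E$. Then this scalar is $1$.

We first show that $T_\rho=1$ on all of $\H_Q$. Let
$$\H^0=\ker(T_\rho-1)=\ker(T_\rho^*-1),\qquad \N(K)=\{x\in\A_Q(K)\mid x\Omega\in\H^0\}.$$
The family $\N$ is isotone and M\"obius covariant. Since $\Omega$ is separating, $\N(J)$ is the set of fixed points of the restriction $\varphi$ of $\Phi_\rho$ to $\A_Q(J)$. The map $\varphi$ is normal, unital and completely positive, and preserves the faithful state $\omega$. So its fixed points form a von Neumann algebra, and by the mean ergodic theorem $\N(J)\Omega$ is dense in $\H^0$. Thus $\N$ is a M\"obius covariant subnet with vacuum space $\H^0$.

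By Th. 7.1 of \cite{CKLW}, the finite energy vectors in the vacuum space of such a subnet form a unitary vertex subalgebra of $V_Q$. This subalgebra contains the vectors $e^{\varepsilon_i-\varepsilon_n}$. It is invariant under the PCT operator, so it also contains the $e^{\varepsilon_n-\varepsilon_i}$. These vectors generate $\mathfrak{sl}_n$, and therefore $V_Q$. Hence $\H^0=\H_Q$, and $\Phi_\rho(x)=x$ for all $x\in\A_Q(J)$.

For such $x$ we obtain
$$\Phi_\rho\big((x-\rho(x))^*(x-\rho(x))\big)=\Phi_\rho(x^*x)-\Phi_\rho(x^*)x-x^*\Phi_\rho(x)+x^*x=0 .$$
Since $\Phi_\rho$ is faithful, $\rho$ is the identity on $\A_Q(J)$.

Let $v\in\A_Q(I)\cap\Hom(\rho,\hat\alpha^+_\lambda)$ be the isometry in (\ref{rep}). The relation $v\rho(y)=\hat\alpha^-_\lambda(y)v$ holds for $y\in\hat\B((0,\infty))$, because $\hat\alpha_\lambda^+$ and $\hat\alpha_\lambda^-$ agree there. It holds for $y\in\A_Q(J)$, because both endomorphisms fix $y$ and $v$ commutes with $y$. By (N3) it holds on $M$. So $\rho$ is contained in both $\hat\alpha^+_\lambda$ and $\hat\alpha^-_\lambda$.

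By (A3), $\rho$ is the sector of some $\H_{\mu+Q}$ whose restriction to $\A_{L^\perp}$ contains the vacuum representation. Then $\mu+Q$ contains a charge $\beta$ orthogonal to $L^\perp$. Such a $\beta$ lies in $\R L$, so $\beta_n=0$. All coordinates of an element of $Q^*$ are congruent modulo $\Z$. Hence $\beta\in Q$, and $\rho$ is trivial.
\end{proof}

\begin{remark}
Every positive definite even lattice $P$ has a multiple $mP$ which embeds in some $A_{N-1}$. Indeed $P\otimes\Q$ has an orthogonal basis, and by the four squares theorem each basis vector can be realized in $A_1^4\otimes\Q$. For an orbifold $\A_P^\Gamma$ as in \cite{DX}, the finite index subnet $\B=\A_{mP}^\Gamma$ is then covered by this section, with $L$ the primitive closure of $mP$.
\end{remark}

\section{Free products}

\subsection{Shortest relations}

\begin{lemma}\label{shortest}
Suppose that two systems $\C$ and $\D$ are not free. Then there are reduced words $u$ and $v$ which begin with letters of different colours and define the same sector.
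\end{lemma}

\begin{proof}
Let $\rho_1\cdots\rho_k$ be a reduced word of minimal length which contains $\id$. Letters are irreducible and nontrivial, so $k\ge2$.

Suppose that $k$ is odd. Then $\rho_k$ and $\rho_1$ have the same colour. By Frobenius reciprocity $\id$ is contained in $\rho_2\cdots\rho_{k-1}\rho_k\rho_1$, hence in $\rho_2\cdots\rho_{k-1}\tau$ for some irreducible summand $\tau$ of $\rho_k\rho_1$. This is a reduced word of length $k-1$ if $\tau\ne\id$, and of length $k-2\geq1$ if $\tau=\id$. Both contradict minimality. So $k=2l$.

Every reduced word $u$ of length $l$ is irreducible. Indeed, cancelling from the middle as in Lemma \ref{free}, we find that $\bar uu$ is the sum of $\id$ and of reduced words of length at most $2l-1$. None of the latter contains $\id$.

Now take $u=\rho_1\cdots\rho_l$ and $v=\bar\rho_{2l}\cdots\bar\rho_{l+1}$. Both are irreducible, and $\<u,v\>=\<u\bar v,\id\>\ne0$. So they are equivalent. Their first letters $\rho_1$ and $\bar\rho_{2l}$ have different colours.
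\end{proof}

\subsection{General position}

In this subsection $E$ may be any Hilbert space of finite dimension $m\ge2$. Consider an expression
\begin{equation}\label{word}
u(g_1,\dots,g_r)=(g_{j_1}a_1g_{j_1}^{-1})\cdots(g_{j_k}a_kg_{j_k}^{-1}),\qquad g_j\in SL(E),
\end{equation}
where $k\ge1$, $j_i\ne j_{i+1}$, and the $a_i$ are operators on $E$ which are not scalars. They need not be invertible. We call $j_1$ the first colour of $u$.

\begin{lemma}\label{generic}
Two expressions $u,v$ of the form (\ref{word}) with different first colours do not agree identically on $SU(E)^r$.
\end{lemma}

\begin{proof}
Since $SU(E)^r$ is Zariski dense in $SL(E)^r$, it is enough to show that they differ somewhere on $SL(E)^r$.

Choose pairwise non-proportional vectors $\xi_1,\dots,\xi_r\in E$. Choose linear forms $f_1,\dots,f_r$ with $f_j(\xi_j)=0$ and $f_i(\xi_j)\ne0$ for $i\ne j$. The operator $R_j=f_j(\cdot)\xi_j$ is nilpotent of rank one.

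Fix a colour $j$. Take a basis of $E$ in which $R_j$ is the matrix unit $e_{1m}$. If $a$ is not a scalar, there is a vector $\eta$ such that $a\eta$ and $\eta$ are linearly independent. In a basis which begins with $a\eta$ and ends with $\eta$, the $(1,m)$ entry of $a$ is $1$. So the regular function $p\mapsto(pap^{-1})_{1m}$ on $SL(E)$ is nonzero. As $SL(E)$ is irreducible, there is one $p_j$ for which $c(a)=(p_jap_j^{-1})_{1m}$ is nonzero for all the operators $a$ of colour $j$ in $u$ and $v$. Put
$$g_j(t)={\rm diag}(t,1,\dots,1,t^{-1})\,p_j .$$
For each of these operators,
$$\lim_{t\to\infty}t^{-2}g_j(t)\,a\,g_j(t)^{-1}=c(a)R_j .$$

Do this for every colour. If $u$ has length $k$, then $t^{-2k}u(g_1(t),\dots,g_r(t))$ tends to a nonzero multiple of
$$R_{j_1}\cdots R_{j_k}=f_{j_1}(\xi_{j_2})\cdots f_{j_{k-1}}(\xi_{j_k})\ f_{j_k}(\cdot)\xi_{j_1}.$$
This is a nonzero operator with range $\Co\xi_{j_1}$. The same applies to $v$. If the lengths of $u$ and $v$ differ, they grow at different rates. If the lengths are equal, their leading terms have different ranges.
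\end{proof}

\subsection{Free systems of solitons of $\A_Q$}

We return to $Q=A_{n-1}$ and $G=SU(n-1)$. For $g\in G$ and a system $\C$, we write $g\,\C g^{-1}$ for the conjugate of $\C$ by the automorphism $g$ of $\A_Q$.

\begin{theorem}\label{main}
Let $L_1,\dots,L_r$ be nonzero primitive sublattices of $A_{N-1}$, let $\B_j\subset\A_{L_j}$ be finite index subnets, and let $n\ge N+2$. There is a countable union $Z$ of proper real algebraic subsets of $G^r$ such that for $(g_1,\dots,g_r)\notin Z$ the systems
$$g_1\hat\F(\B_1)g_1^{-1},\ \dots,\ g_r\hat\F(\B_r)g_r^{-1}$$
are free. Their reduced words are then irreducible, pairwise inequivalent topological solitons of $\A_Q$. The full tensor subcategory of solitons which they generate is the free product of the fusion categories $\F(\B_j\subset\A_{L_j})$.
\end{theorem}

\begin{proof}
For $\rho\in\hat\F(\B_j)$ let $a_\rho$ be the restriction of $T_\rho$ to $E$. By Prop. \ref{nonscalar}, $a_\rho$ is not a scalar when $\rho$ is nontrivial.

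Let $u=(\rho_1,\dots,\rho_k)$ be a reduced word in the systems $\hat\F(\B_j)$, with colours $j_1,\dots,j_k$. For $g=(g_1,\dots,g_r)\in G^r$ put
$$u^g=(g_{j_1}\rho_1g_{j_1}^{-1})\cdots(g_{j_k}\rho_kg_{j_k}^{-1}).$$
By Prop. \ref{exists} and (\ref{mult}), $u^g$ has a symbol. This symbol preserves $E$, and its restriction to $E$ is the expression $u(g)$ of (\ref{word}) with $a_i=a_{\rho_i}$.

Let $Z$ be the union of the sets $\{g\in G^r\mid u(g)=v(g)\}$, taken over the countably many pairs of reduced words with different first colours. By Lemma \ref{generic} each of these is a proper real algebraic subset. Fix $g\notin Z$. Prop. \ref{invariant} gives
\begin{equation}\label{distinct}
u^g\not\cong v^g\quad\hbox{whenever $u$ and $v$ have different first colours.}
\end{equation}

Put $\C_j=g_j\hat\F(\B_j)g_j^{-1}$. We show by induction on $s$ that $\C_1,\dots,\C_s$ are free. The case $s=1$ is trivial. Suppose that $\C_1,\dots,\C_{s-1}$ are free. By Lemma \ref{free} their reduced words are the nontrivial elements of a system $\C$. Consequently the reduced words in the two systems $\C,\C_s$ are the same as the reduced words in $\C_1,\dots,\C_s$.

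If $\C$ and $\C_s$ were not free, Lemma \ref{shortest} would give two equivalent reduced words, one with first colour $s$ and the other with first colour less than $s$. This contradicts (\ref{distinct}), and the induction is complete.

The remaining statements follow from Lemma \ref{free}, Lemma \ref{embed} and the last paragraph of \S2.3.
\end{proof}

\begin{remark}
The set $Z$ is meagre and has Haar measure zero. So a suitable, arbitrarily small rotation makes the systems free, even if they coincide to begin with.
\end{remark}

Let $SU(m)_k$ denote the level $k$ loop group net of $SU(m)$.

\begin{corollary}\label{wzw}
Let $m_j,k_j\ge2$ for $1\le j\le r$, and let $n\ge2+\max_jm_jk_j$. The free product of the representation categories of the nets $SU(m_j)_{k_j}$ is a full tensor subcategory of the topological solitons of $\A_{A_{n-1}}$.
\end{corollary}

\begin{proof}
The conformal inclusion $SU(m)_k\otimes SU(k)_m\subset SU(mk)_1$ is a finite index subnet $\B$ of $\A_{A_{m k-1}}$. In the vacuum representation $\theta$ of $SU(mk)_1$, a sector of the form $\nu\otimes\id$ occurs only for $\nu=\id$, and then once (cf. \cite{OS}). By (A2), the functor $\lambda\mapsto\alpha^+_{\lambda\otimes\id}$ from the representations of $SU(m)_k$ to $\F(\B\subset\A_{A_{mk-1}})$ is fully faithful. Subsystems of free systems are free, so Th. \ref{main} applies with $N=\max_jm_jk_j$.
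\end{proof}

\begin{corollary}\label{FC}
Let $k_1,\dots,k_r\ge2$, put $d_j=2\cos\frac{\pi}{k_j+2}$, and let $n\ge2+2\max_jk_j$. Then $\A_{A_{n-1}}$ has an irreducible topological soliton $\rho$ of index $d_1^2\cdots d_r^2$ such that $\rho(M)\subset M$ has the Fuss-Catalan standard invariant with parameters $d_1,\dots,d_r$.

If $r=2$ and $(k_1,k_2)\ne(2,2)$, this subfactor is not amenable. Its standard invariant therefore does not come from a DHR sector of any conformal net.
\end{corollary}

\begin{proof}
Apply Cor. \ref{wzw} with $m_j=2$, and let $\rho_j$ correspond to the spin $\frac12$ representation of $SU(2)_{k_j}$. It has dimension $d_j$ and Temperley-Lieb standard invariant. The reduced word $\rho=\rho_1\cdots\rho_r$ is irreducible. By freeness it is the free composition of these subfactors, whose standard invariant consists of the Fuss-Catalan algebras \cite{BJ}.

Now let $r=2$. Let the fusion algebra act on $\ell^2$ of the irreducible sectors, with the trace $\tau(x)=\<\id,x\>$. The fusion algebras of the two systems are free with respect to $\tau$ in the sense of \cite{VDN}. The positive operator $[\bar\rho_1\rho_1]$ has finite spectrum and largest eigenvalue $d_1^2$. The corresponding spectral projection $P_1$ has trace $p_1=1/w_1$, where $w_1$ is the sum of the squared dimensions of the integer spin sectors of $SU(2)_{k_1}$. Define $P_2,p_2,w_2$ in the same way from $[\rho_2\bar\rho_2]$.

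We have $w_j\ge2$, with equality only for $k_j=2$. Hence $p_1+p_2<1$. The formula for the norm of a product of free projections \cite{VDN} gives
$$\|P_1P_2\|=\sqrt{p_1(1-p_2)}+\sqrt{p_2(1-p_1)}<1 .$$
Since the spectra are finite, it follows that $\|[\rho_1][\rho_2]\|<d_1d_2$. The norm of the principal graph of $\rho$ is thus smaller than $d_\rho$, and the subfactor is not amenable. For a DHR sector the two numbers are equal, because DHR sectors are unitarily braided \cite{LRo}.
\end{proof}

\end{document}
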